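\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Q}{\mathbb{Q}}

\title{\bf Strong list-chromatic index of graphs with maximum degree four is at most $20$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a strong edge coloring, each color class is an induced matching. Subcubic graphs are known to have strong list-chromatic index at most $10$, which is the list form of the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for maximum degree three. We extend this theorem to the next degree: every graph with maximum degree at most four has strong list-chromatic index at most $20$. The bound is sharp. The best previous bounds were $22$ for lists and $21$ for ordinary strong edge colorings, so this also settles the original conjecture for maximum degree four. The proof uses no computer.
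\end{abstract}

\section{Introduction}

We consider only finite simple graphs, and write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$. Two distinct edges \emph{see} each other if they have a common end or are joined by an edge. A \emph{strong edge coloring} gives different colors to edges that see each other, and the \emph{strong chromatic index} $\chi'_s(G)$ is the least number of colors in such a coloring. The \emph{strong list-chromatic index} $\chi'_{s,l}(G)$ is the least $k$ such that, whenever each edge $e$ has a list $L(e)$ of $k$ colors, a strong edge coloring can be chosen from the lists. Thus $\chi'_s(G)\le\chi'_{s,l}(G)$.

Erd\H{o}s and Ne\v{s}et\v{r}il (see \cite{Erdos}) conjectured that a graph with maximum degree $\Delta$ has $\chi'_s\le 5\Delta^2/4$ for even $\Delta$, and $\chi'_s\le(5\Delta^2-2\Delta+1)/4$ for odd $\Delta$. Andersen \cite{Andersen} and Hor\'ak, He and Trotter \cite{HHT} proved the bound $10$ for $\Delta=3$. For lists, Dai et al.\ \cite{Dai} obtained $11$. The sharp list bound $10$ was proved by Lu\v{z}ar et al.\ \cite{LMSS} and by Tang and Bi \cite{TB}.

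For $\Delta=4$ the conjectured value is $20$. Cranston \cite{Cranston} proved $\chi'_s\le22$, Huang, Santana and Yu \cite{HSY} proved $\chi'_s\le21$, and Zhang et al.\ \cite{Zhang} proved $\chi'_{s,l}\le22$. To our knowledge these bounds have not been improved; see the recent account in \cite{Wang}. We prove that $\chi'_{s,l}\le20$ when $\Delta\le4$ (Theorem~\ref{main}). This carries the theorem of \cite{LMSS,TB} to all $\Delta\le 4$ (Corollary~\ref{cor}).

Like \cite{Dai,LMSS,TB}, we use the Combinatorial Nullstellensatz. We apply it once, to almost the whole graph, after cutting the edge set into small cliques. Treating cliques through their Vandermonde factors goes back at least to H\"aggkvist and Janssen \cite{HJ}. The necessary non-vanishing comes from the GM-MDS theorem of coding theory \cite{Lovett,YH}. Precoloring a few edges near a root and working towards that root is a standard device \cite{Andersen,Cranston,HSY,Wang}, modeled on Lov\'asz's proof of Brooks' theorem \cite{Lovasz}.

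\section{Key idea}

\begin{Theorem}[Combinatorial Nullstellensatz \cite{Alon}]\label{CN}
Let $P\in\Q[x_1,\dots,x_n]$ have degree $\sum k_i$ and a non-zero coefficient at $\prod x_i^{k_i}$. If $S_i\subseteq\Q$ and $|S_i|>k_i$ for all $i$, then $P$ is non-zero at some point of $S_1\times\dots\times S_n$.
\end{Theorem}

Let $H$ be a graph with a function $\kappa:V(H)\to\mathbb Z_{\ge0}$, and let $B_1,\dots,B_n$ be an ordered partition of $V(H)$ into cliques, called \emph{blocks}. Two blocks are \emph{complete} to each other if all edges between them are present. Each vertex $e$ has a variable $x_e$.

\begin{Definition}
Let $e\in B_i$. A neighbor $f\in B_j$ of $e$ is a \emph{partner} of $e$ if $j>i$ and $e$ is not adjacent to all of $B_j$. Let $q(e)$ be the number of partners of $e$, let $Z(e)$ be the set of its other neighbors outside $B_i$, and put
\[
A_e(x)=x^{\kappa(e)}\prod_{z\in Z(e)}(x-x_z).
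\]
A block $B$ is \emph{separated} if the polynomials $x^hA_e(x)$, with $e\in B$ and $0\le h\le q(e)$, are linearly independent over $\Q(x_z:z\notin B)$.
\end{Definition}

A block with one element is always separated. The next lemma resembles greedy coloring in reverse order, except that a vertex needs no colors for the neighbors in its own block.

\begin{Lemma}\label{key}
Suppose that every block is separated and that the following \emph{degree condition} holds: each $e\in B_i$ has at most $k-1-\kappa(e)$ neighbors that lie neither in $B_i$ nor in an earlier block complete to $B_i$. Then $H$ can be properly colored from any lists of sizes at least $k-\kappa(e)$.
\end{Lemma}

\begin{proof}
Let $P_H=\prod_{ef\in E(H)}(x_e-x_f)$ and write $P_H\prod_e x_e^{\kappa(e)}=\pm DCF$. Here $D$ collects the edges inside blocks, $C$ collects the edges between complete blocks, and $F$ is the rest. Let $\Alt_i$ be the signed sum over all permutations of the variables of $B_i$, and let $\Alt=\Alt_1\cdots\Alt_n$.

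We first show that $\Alt F\ne0$. Consider a factor $x_e-x_f$ of $F$ with $e\in B_i$, $f\in B_j$ and $i<j$. Assign it to $B_j$ if $f$ is a partner of $e$, and to $B_i$ otherwise. Assign $x_e^{\kappa(e)}$ to the block of $e$. The product $F_i$ of the factors assigned to $B_i$ is symmetric in each later block. Hence, with $Q_{n+1}=1$ and $Q_i=\Alt_i(F_iQ_{i+1})$, we have $Q_1=\Alt F$.

Assume $Q_{i+1}\ne0$. For $e\in B_i$, its degree in $x_e$ is at most $q(e)$. Also $F_i=\pm\prod_{e\in B_i}\tilde A_e(x_e)$, where $A_e/\tilde A_e$ does not depend on $e$: the omitted roots come from blocks complete to $B_i$ and from earlier vertices adjacent to all of $B_i$. So $F_iQ_{i+1}$ is a non-trivial combination of the products $\prod_e x_e^{h_e}\tilde A_e(x_e)$ with $h_e\le q(e)$, over the field generated by the other variables. The operator $\Alt_i$ sends these products to the exterior products of distinct subfamilies of a linearly independent family. Therefore $Q_i\ne0$.

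Since $C$ is symmetric in each block, $\Alt(CF)=C\Alt F\ne0$. Let $x^\mu$ be its leading monomial in a lexicographic order in which earlier blocks are larger. For $e\in B_i$, the exponent $\mu_e$ is at most the number of vertices in later blocks complete to $B_i$ plus $\max_{f\in B_i}\deg_{x_f}F$. By the degree condition, $\mu_e\le k-1$.

Write $\Alt x^\mu=DW$, where $W$ is a polynomial with $\deg_{x_e}W\le k-|B_i|$ for $e\in B_i$. The coefficient of $x^\mu$ in $\Alt(CF)$ is the constant term of
\[
C(x)F(x)D(x^{-1})W(x^{-1})=\pm\, D(x)C(x)F(x)\,W(x^{-1})\prod_i\prod_{e\in B_i}x_e^{1-|B_i|}.
\]
This constant term is a combination of coefficients of $DCF$ at monomials with all exponents at most $k-1$, so one of those coefficients is non-zero. Thus the homogeneous polynomial $P_H$ has a monomial with exponents at most $k-1-\kappa(e)$, and Theorem~\ref{CN} applies.
\end{proof}

\section{Known results}

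\begin{Theorem}[\cite{LMSS,TB}]\label{cubic}
If $\Delta(G)\le3$, then $\chi'_{s,l}(G)\le10$.
\end{Theorem}

We need Lovett's form of the GM-MDS theorem. For a vector $v$, let $|v|$ be the sum of its coordinates.

\begin{Theorem}[{\cite[Theorem 1.7]{Lovett}}]\label{GM}
Let $v_1,\dots,v_m\in\{0,1\}^{n-1}\times\mathbb Z_{\ge0}$ satisfy $|v_i|\le d$. Suppose that
\[
\sum_{i\in J}(d+1-|v_i|)+\bigl|\min_{i\in J}v_i\bigr|\le d+1
\]
for every non-empty $J\subseteq\{1,\dots,m\}$, the minimum being coordinatewise. Then the polynomials $x^h\prod_j(x-a_j)^{v_i(j)}$, with $1\le i\le m$ and $0\le h\le d-|v_i|$, are linearly independent over $\Q(a_1,\dots,a_n)$.
\end{Theorem}

In \cite{Lovett} the ground field is finite. The statement over $\Q$ follows because an integer polynomial that is non-zero modulo a prime is non-zero. We use the following consequence.

\begin{Lemma}\label{crit}
Put $d(e)=\kappa(e)+|Z(e)|+q(e)$. Let $B$ be a block on which either $\kappa$ or $d$ varies by at most one. Then $B$ is separated, provided that every $J\subseteq B$ with $|J|\ge2$ satisfies
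\[
\sum_{e\in J}(q(e)+1)+\Bigl|\bigcap_{e\in J}Z(e)\Bigr|+\min_{e\in J}\kappa(e)\le\max_{e\in J}d(e)+1 .
\]
\end{Lemma}

\begin{proof}
After dividing by a power of $x$, assume $\min_B\kappa=0$. Let $d=\max_B d(e)$. Take new indeterminates $y_0,y_1$, substitute $x=(t-y_0)/(t-y_1)$, and multiply by $(t-y_1)^d$. The span of the $x^hA_e$ becomes the space of polynomials of degree at most $d$ that are divisible by
\[
(t-y_0)^{\kappa(e)}(t-y_1)^{d-d(e)}\prod_{z\in Z(e)}(t-y_z),\qquad y_z=\frac{y_0-x_zy_1}{1-x_z}.
\]
The $y$'s are algebraically independent, and at most one of them occurs with multiplicity greater than one. Now apply Theorem~\ref{GM}.
\end{proof}

We can now state our theorem.

\begin{Theorem}\label{main}
If $\Delta(G)\le4$, then $\chi'_{s,l}(G)\le20$.
\end{Theorem}

Replacing each vertex of $C_5$ by two independent vertices gives a $4$-regular graph whose $20$ edges all see each other, so the bound is sharp. Greedy coloring for $\Delta\le2$ and Theorems~\ref{cubic} and~\ref{main} give the following.

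\begin{Corollary}\label{cor}
The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture holds for all graphs with maximum degree at most four, even for list colorings.
\end{Corollary}

\section{The proof of Theorem \ref{main}}

Every graph with $\Delta\le4$ is a subgraph of a $4$-regular graph. So assume that $G$ is connected and $4$-regular, and that all lists have size $20$. We precolor at most four edges. We then apply Lemma~\ref{key}, with $k=20$, to the graph $H$ on the uncolored edges in which two edges are adjacent if they see each other.

\subsection*{Two preliminary claims}

An edge $vu$ has $24$ \emph{slots}. These are the pairs $(w,f)$, where $w$ runs through $N(v)\setminus\{u\}$ and then through $N(u)\setminus\{v\}$, and $f$ is an edge at $w$. The edges in the slots are exactly those seen by $vu$. Let $\gamma(e)$ be $24$ minus the number of edges seen by $e$. Then $\gamma(e)$ is at least the number of $4$-cycles through $e$, and $\gamma(e)\ge4$ if $e$ lies in a triangle.

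A vertex is \emph{dense} if its edges, in some order, have $\gamma\ge5,4,3,2$. Two vertices are \emph{twins} if they have the same neighborhood. If non-adjacent vertices $u,u'$ have exactly one common neighbor $v$, let $t(u,u')$ be the number of edges between $S=N(u)\setminus\{v\}$ and $S'=N(u')\setminus\{v\}$.

\begin{Claim}\label{dense}
If $t(u,u')\ge7$, then $S\cup S'$ contains a dense vertex.
\end{Claim}

\begin{proof}
If two vertices on one side are adjacent to the whole other side, then the edges at either of them lie on at least $5,5,5,3$ four-cycles. Otherwise exactly two edges are missing, and they are disjoint. Then one vertex of $S$ is adjacent to all of $S'$, and its edges lie on at least $6,4,4,4$ four-cycles.
\end{proof}

\begin{Claim}\label{lists}
Let $\Lambda_1,\dots,\Lambda_4,X,Y,X',Y'$ be sets of size $20$.
\begin{enumerate}
\item[(i)] There are $x\in X$ and $y\in Y$ with $|\Lambda_i\cap\{x,y\}|\le1$ for $i\le3$.
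\item[(ii)] There are $x\in X$, $y\in Y$, $x'\in X'$ and $y'\in Y'$ with $\{x,y\}\cap\{x',y'\}=\emptyset$ and $|\Lambda_i\cap\{x,y,x',y'\}|\le2$ for $i\le4$.
\end{enumerate}
\end{Claim}

\begin{proof}
(i) If $X\cap Y\ne\emptyset$, take $x=y$. Otherwise each $\Lambda_i$ contains at most $100$ of the $400$ pairs.

(ii) Suppose first that $X\cap Y\ne\emptyset$, and take $x=y$. If $X'\setminus\{x\}$ and $Y'\setminus\{x\}$ meet, take $x'=y'$. Otherwise they give at least $361$ pairs, and each $\Lambda_i$ containing $x$ contains at most $90$ of them. So by symmetry we may assume $X\cap Y=X'\cap Y'=\emptyset$.

Call a pair \emph{good} if no $\Lambda_i$ contains both of its elements. If $(x,y)\in X\times Y$ is good, put $X_0=X'\setminus\{x,y\}$ and $Y_0=Y'\setminus\{x,y\}$. These give at least $360$ pairs, and each $\Lambda_i$ meeting $\{x,y\}$ contains at most $90$ of them. We are done unless all four $\Lambda_i$ meet $\{x,y\}$, the sizes of $X_0,Y_0$ are $18$ and $20$, and the $\Lambda_i$ partition $X_0\times Y_0$ into parts of size $90$. If neither $X\times Y$ nor $X'\times Y'$ has a good pair, put $X_0=X'$ and $Y_0=Y'$; now the $\Lambda_i$ partition $X_0\times Y_0$ into parts of size $100$.

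In both remaining cases, each $\Lambda_i$ lies in $X'\cup Y'$ and contains half of $X_0$ and half of $Y_0$. Each element of $X_0\cup Y_0$ lies in exactly two of the $\Lambda_i$. As many elements of $X_0$ lie in both $\Lambda_i$ and $\Lambda_j$ as in neither. So each element of $X_0$ has an \emph{opposite} in $X_0$, lying in the other two sets, and the same holds for $Y_0$.

If $X\cup Y=X'\cup Y'$, there are $x\in X$ and $y\in Y$ with one in $X_0$ and the other in $Y_0$. Take their opposites as $x'$ and $y'$. Otherwise some $x\in X$, say, lies in no $\Lambda_i$. Choose $y\in Y$ outside some $\Lambda_i$; at most two colors lie in all four. Then $(x,y)$ is good and misses some $\Lambda_i$, so the count above finishes the proof.
\end{proof}

\subsection*{Two rules for forming blocks}

Let $\kappa(e)$ be the number of precolored edges seen by $e$, minus a number $\sigma(e)$ that is $0$ unless stated otherwise. The precolored edges seen by $e$ will use at most $\kappa(e)$ colors of $L(e)$.

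We form the blocks one after another. The edges of a block have a common end, its \emph{center}. A block with one edge is a \emph{single}, and is centered at both ends. If a larger block centered at $v$ contains $vw$, then $w$ \emph{receives} $vw$. An uncolored edge is \emph{open} until it is put in a block, and a vertex is \emph{finished} if it has no open edge. At any moment define the following.
\begin{itemize}
\item $s(w)$ is the number of edges in blocks centered at $w$. A finished vertex with $s(w)\ge3$ is \emph{strong}.
\item $\beta(e)$ is $\gamma(e)+\sigma(e)$ plus the total size of the blocks all of whose edges see $e$. An open edge $e$ satisfies the degree condition as the next single exactly when $\beta(e)\ge5$.
\item $\rho(v)$ is the number of pairs $(w,f)$ such that $vw$ is an edge that is not open, and $f$ is an edge at $w$ in a block centered in $N[v]$.
\end{itemize}

For an edge $e=vu$ with intended center $v$, let $P(e)$ be the set of edges that see $e$ and do not meet $N[v]$. Put $\delta(e)=9-|P(e)|$. Then $\delta(e)\ge1$ if $e$ is on a $4$-cycle, and $\delta(e)\ge3$ if $e$ is in a triangle. Blocks centered in $N[v]$ are complete to blocks centered at $v$, and at most $15-\rho(v)$ edges other than $e$ meet $N[v]$ without lying in such a block. Hence $\beta(e)\ge\rho(v)+\delta(e)$, and a new block $B$ centered at $v$ satisfies the degree condition if
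\begin{equation}\label{deg}
\rho(v)+\delta(e)+|B|\ge6\quad\text{for all }e\in B.
\end{equation}

A slot $(w,f)$ of $vu$ with $w\in N(u)\setminus\{v\}$ is \emph{paid} if $f$ lies in a block centered in $N[u]$, or if $f$ meets $N(v)\setminus\{u\}$. For an open edge $vu$,
\begin{equation}\label{paid}
\beta(vu)\ge\rho(v)+(\text{the number of paid slots of }vu).
\end{equation}
Indeed, an edge occupying $h$ slots adds $h-1$ to $\gamma(vu)$, and adds one more to $\beta(vu)$ if it lies in a block centered in $N[v]\cup N[u]$.

\medskip
\noindent\textbf{Rule 1.} If an open edge has $\beta\ge5$, make it a single.

\smallskip
\noindent\textbf{Rule 2.} Suppose Rule 1 does not apply. Let $v$ have exactly $j\in\{2,3\}$ open edges, with $\rho(v)+j\ge6$, and if $j=3$ let $v$ have a strong neighbor. If two of these edges have $\rho(v)+\delta=4$, make two such edges a block. Otherwise make all $j$ edges a block.

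\medskip
Both rules respect the degree condition, and after Rule 2 the vertex $v$ is finished by Rule 1. A block made by Rule 2 is of one of three types:
\begin{itemize}
\item a pair with $\rho(v)=4$ and $\delta=0$;
\item a \emph{critical pair}, with $\rho(v)=3$ and $\delta=1$;
\item a triple with $\rho(v)=3$, in which at most one edge has $\delta=1$ and the others have $\delta=0$.
\end{itemize}

\subsection*{The first blocks}

There are five cases, and each excludes the previous ones. Edges are precolored only in Cases 4 and 5.

\medskip
\noindent\textbf{Case 1.} \emph{$G$ has a dense vertex.} Rule 1 finishes every dense vertex, using only singles.

\medskip
\noindent\textbf{Case 2.} \emph{$G$ has a triangle $rc_1c_2$.} If $\gamma(rc_1)=\gamma(rc_2)=4$, make $\{rc_1,rc_2\}$ a block. Otherwise Rule 1 makes both edges singles. Rule 1 then makes $c_1c_2$ a single, and $\rho\ge4$ at each of $r,c_1,c_2$.

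\medskip
In the other cases $G$ is triangle-free, and $t(u,u')\le6$ always holds by Claim~\ref{dense}. We choose a root $r$ with neighbors $c_1,\dots,c_4$, and write
\[
e_i=rc_i,\qquad A_i=N(c_i)\setminus\{r\},\qquad n_{ij}=|A_i\cap A_j|,\qquad \gamma_i=\gamma(e_i)=\sum_{j\ne i}n_{ij}.
\]

\noindent\textbf{Case 3.} \emph{$G$ has twins.} Let $r$ be one of them. Then all $\gamma_i\ge3$.

\medskip
Now $G$ has no twins. Choose a maximal connected vertex set $M$ for which some $r\notin M$ has a neighbor $c_4\in M$ and three neighbors $c_1,c_2,c_3$ at distance two from $M$. A single vertex has this property, so $M$ exists. The \emph{level} of a vertex is its distance from $M$. We have:
\begin{equation}\label{level}
\text{every vertex of level $d\ge2$ has at least two neighbors of level $d-1$.}
\end{equation}
If $v$ had only one, we could add to $M$ the interior of a shortest path from $v$ to $M$. As $G$ is triangle-free, $v$ would serve as $r$ for the larger set.

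For $u\in A_i\setminus A_j$ and $u'\in A_j\setminus A_i$, the edges $c_iu$ and $c_ju'$ see each other only if $u$ and $u'$ are adjacent. When they are not, we call the two edges a \emph{couple}. We precolor one or two couples by Claim~\ref{lists}, taking the lists of the $e_i$ as the sets $\Lambda_i$. One couple gives $\sigma=1$ for any three chosen edges $e_i$. Two couples give $\sigma=2$ for all four.

\medskip
\noindent\textbf{Case 4.} \emph{One of $A_1,A_2,A_3$, say $A_1$, is disjoint from the other two.} Write $A_1=\{a,b,b'\}$, where $c_1a$ is on a $4$-cycle if $c_1$ is on any $4$-cycle. For $j\in\{2,3\}$, call $\{u,u'\}\subseteq A_j$ \emph{bad} if $c_j$ is their only common neighbor and one of the following holds:
\begin{itemize}
\item $t(u,u')\ge5$;
\item $t(u,u')=4$, one of $u,u'$ is adjacent to $b$, and the other is adjacent to $b'$.
\end{itemize}
Exchanging $b$ and $b'$ if necessary, we find distinct $b_2\in A_2\setminus N(b)$ and $b_3\in A_3\setminus N(b')$ such that, for $j=2,3$,
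\begin{equation}\label{choice}
\text{an edge from $c_j$ to $A_j\setminus\{b_j\}$ is on a $4$-cycle, or $A_j\setminus\{b_j\}$ is not bad.}
\end{equation}

Suppose $n_{23}=0$. Since $b$ and $b'$ are not twins, we can name them so that $A_2\not\subseteq N(b)$ and $A_3\not\subseteq N(b')$. If two vertices of $A_j$ have a second common neighbor, any choice of $b_j$ works. Otherwise $b$ and $b'$ each have at most one neighbor in $A_j$, and there is at most one bad pair. Indeed, two bad pairs $\{u,u'\}$ and $\{u,u''\}$ cannot both have $t=4$. Also $t(u,u')+t(u,u'')\le9$, so they cannot both have $t\ge5$. In the mixed case $u$ is adjacent to $b$ or $b'$, whose edge to $c_1$ counts for neither pair, so the sum is at most $8$. We choose $b_j$ in the bad pair, if there is one.

Suppose $A_2\cap A_3=\{z\}$. If possible, choose $b_2,b_3\ne z$. If not, $b$ and $b'$ are both adjacent to all of, say, $A_2\setminus\{z\}$. One of them, named $b$, is not adjacent to $z$, and we take $b_2=z$ and $b_3\ne z$.

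Suppose $n_{23}=2$. Then $b$ and $b'$ have distinct non-neighbors in the four-element set $A_2\cup A_3$, and these can serve as $b_2$ and $b_3$ in some order. In both of the last two situations the first alternative of \eqref{choice} holds.

Precolor the couples $\{c_1b,c_2b_2\}$ and $\{c_1b',c_3b_3\}$, so that all $\sigma(e_i)=2$.

\medskip
\noindent\textbf{Case 5.} \emph{After renaming, $A_1$ meets both $A_2$ and $A_3$.} We choose a couple at two of $c_1,c_2,c_3$.

If $n_{23}=0$, let $z\in A_1\cap A_2$ and $z'\in A_1\cap A_3$. Choose a couple $\{c_2b_2,c_3b_3\}$ with $b_2\ne z$ and $b_3\ne z'$ if possible. Otherwise all edges from $c_2$ to $A_2$ and from $c_3$ to $A_3$ are on $4$-cycles. Since $t(c_2,c_3)\le6$, we can then choose such a couple with $(b_2,b_3)\ne(z,z')$.

If $n_{23}>0$, take any couple $\{c_ib_i,c_jb_j\}$ with $i,j\le3$. To see that one exists, suppose not. Vertices of $(A_1\cap A_2)\setminus A_3$ and of $(A_1\cap A_3)\setminus A_2$ would be adjacent and form a triangle with $c_1$. So at most one of the three sets of this form is non-empty. As there are no twins, each of $A_1,A_2,A_3$ then has a vertex outside the other two. These three vertices form a triangle, a contradiction.

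There are three subcases.
\begin{enumerate}
\item[(a)] $\gamma_4\ge1$. Precolor the couple so that $\sigma(e_i)=1$ for $i\ne1$.
\item[(b)] $\gamma_4=0$ and $n_{23}=0$. Choose $b_1\in\{z,z'\}\setminus\{b_2,b_3\}$. It has at most two neighbors in $A_4$, so there is a second couple $\{c_1b_1,c_4b_4\}$. Precolor both couples, so that all $\sigma(e_i)=2$.
\item[(c)] $\gamma_4=0$ and $n_{23}>0$. Precolor the couple so that $\sigma(e_i)=1$ for $i\ne4$.
\end{enumerate}
In each subcase, each of $c_1,c_2,c_3$ has an uncolored edge to its set $A_i$ that lies on a $4$-cycle.

\medskip
In Cases 3--5 the first blocks are centered at $r$. Repeatedly take the least $j$ for which some $j$ open edges at $r$ have $\beta\ge6-j$, and make them a block. This respects the degree condition. Except in Case 5(c), all $\gamma_i+\sigma(e_i)\ge2$, so all four edges are used. In Cases 5(b) and 5(c) we have $\gamma_i+\sigma(e_i)\ge3$ for $i\le3$, so $e_1,e_2,e_3$ are used first. Then $e_4$ becomes a single in Case 5(b), and stays open for now in Case 5(c).

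\subsection*{The remaining blocks}

The vertices $b_j$ with a subscript are called \emph{tips}; they are distinct. In Cases 1--3 every vertex is \emph{ordinary}. In Cases 4 and 5 every vertex is ordinary except $r,c_1,c_2,c_3$ and, in Case 4, $b$ and $b'$. Any mention of $a,b,b'$ below concerns Case 4 only.

From now on Rule 1 is applied as long as possible before each use of Rule 2. We first use Rule 2 at the following vertices, in order, skipping finished ones:
\[
r,c_1,c_2\ \text{ in Case 2;}\qquad c_2,c_3,c_4\ \text{ in Case 4;}\qquad c_4\ \text{ in Case 5.}
\]
These \emph{initial steps} have $\rho=4$, except in Case 5(c). There, for the step at $c_4$, we regard $e_4$ as not open and $r$ as strong; Rule 1 makes $e_4$ a single afterwards. Once $e_1,\dots,e_4$ are in blocks, Rule 1 finishes every $c_i$ that has an open edge on a $4$-cycle. This covers all $c_i$ in Case 3, and $c_1,c_2,c_3$ in Case 5.

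After that, Rule 2 is used at ordinary vertices for as long as possible. The only constraint is this: \emph{after a critical pair $\{vu,vu'\}$, an ordinary one of $u,u'$ is finished before Rule 2 is used anywhere else.} Facts (F4) and (F5) below show that this can be done.

\begin{enumerate}
\item[(F1)] \emph{If $u$ has a neighbor $w$ with $s(w)\ge2$, then $u$ receives no later edge from a center other than $w$.} Such an edge would have $\beta\ge3+2$ by \eqref{paid}. In particular, every vertex receives at most one edge.

\item[(F2)] \emph{In Cases 3 and 5, and in Case 4 for $j\ne1$, a vertex of $A_j$ can receive an edge only from $c_j$.} An edge from another $c_i$ to $A_j$ has $\delta\ge1$, so it is not used in an initial step with $\rho=4$. In Case 5(c), $A_4$ meets no other $A_j$. After the initial steps $s(c_j)\ge2$, and (F1) applies.

\item[(F3)] \emph{Every finished ordinary vertex is strong.} By (F1) and (F2), tips receive nothing and other vertices receive at most one edge. The only ordinary vertex with a precolored edge that is not a tip is $c_4$ in Case 5(b), and it receives nothing.

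\item[(F4)] \emph{Suppose that $c_1$ is on a $4$-cycle in Case 4. Then $c_1a$ is a single before Rule 2 is used, and there is no critical pair $\{vb,vu'\}$ in which $b$ and $u'$ have a common neighbor $z\ne v$. The same holds for $b'$.} If $u'\ne a$, the slots $(c_1,c_1a)$ and $(z,zu')$ are paid for $vb$. If $u'=a$, the slots $(c_1,c_1a)$ and $(c_1,c_1b)$ are paid for $va$. Either way Rule 1 would apply. In particular $\{vb,vb'\}$ is never a critical pair. Since $r,c_1,c_2,c_3$ receive nothing by Rule 2 in Cases 4 and 5, one of $u,u'$ is ordinary in every critical pair $\{vu,vu'\}$.

\item[(F5)] \emph{After the initial steps, let $v$ be an unfinished ordinary vertex with a strong neighbor, or with two finished neighbors having $s\ge2$. Then Rule 1 applies, or Rule 2 applies at $v$.} Each further edge at $v$ that is not open adds at least one to $\rho(v)$; for a precolored edge this is because $s(c_j)\ge2$. So $\rho(v)+j\ge6$, where $j$ is the number of open edges at $v$.
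\end{enumerate}

\begin{Claim}\label{all}
When the process stops, no edge is open.
\end{Claim}

\begin{proof}
By (F3) and (F5), every ordinary neighbor of a strong vertex is strong. In Cases 1--3 there is a strong vertex, and we are done. In Cases 4 and 5, $c_4$ is strong, and hence so are all vertices of $M$ and all ordinary vertices of level one. No open edge joins two non-ordinary vertices.

Suppose that $v$ is an unfinished ordinary vertex of least level $d\ge2$. By \eqref{level} it has two neighbors of level $d-1$, and neither is ordinary. By (F5) they are not both finished with $s\ge2$. So we are in Case 4. Neither of them is $c_1$, because $a$ is adjacent to none of $c_2,c_3,b,b'$. Thus we may assume that one is $b$ and the other is $c_2$, $c_3$ or $b'$.

The edge $c_1a$ is a single. This is (F4) if $c_1$ is on a $4$-cycle. Otherwise $a$ has a neighbor $w\ne c_1$ of smaller level, which is ordinary and has level at most two. If $w$ were unfinished, its lower neighbors would be $b$ and $b'$, giving a $4$-cycle through $c_1$. So $w$ is strong, and Rule 1 applies to $c_1a$.

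The vertex $b$ also has a lower neighbor other than $c_1$, which is ordinary and therefore strong. Hence $\rho(b)\ge4$. The edge $bv$ has a paid slot at $c_2$, $c_3$ or $b'$, so it is not open, and then Rule 1 finishes $b$. Since $b$ receives at most one edge, $s(b)\ge2$. The same argument applies to $b'$ if it is the other neighbor. This contradicts (F5).
\end{proof}

\subsection*{All blocks are separated}

Let $B$ be a block with $|B|\ge2$ and center $v$, and let $e=vu\in B$. By (F1), edges meeting $N[v]$ are not partners of $e$. So each partner lies in $P(e)$ and is received by a vertex of $N(u)\setminus\{v\}$, its \emph{target}. Different partners have different targets.

Let $k_e$ be the number of precolored edges in $P(e)$, and let $Z_e$ be the set of uncolored non-partners in $P(e)$. On the blocks made by Rule 2, and on the first block of Case 2, $d(e)$ varies by at most one. On the first blocks of Cases 3--5, $\kappa$ varies by at most one. We may cancel the edges meeting $N[v]$ in Lemma~\ref{crit}. It therefore suffices to check that
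\begin{equation}\label{J}
\sum_{e\in J}(q(e)+1)+\Bigl|\bigcap_{e\in J}Z_e\Bigr|+\min_{e\in J}k_e\le\max_{e\in J}|P(e)|+1\qquad(J\subseteq B,\ |J|\ge2).
\end{equation}
For $J=\{e,e'\}$, put $E=P(e)\setminus P(e')$ and $E'=P(e')\setminus P(e)$. Let $p$ be the number of vertices that are targets for $e$ or $e'$. Let $m$ be the smaller of the numbers of precolored edges in $E$ and in $E'$. Cancelling $P(e)\cap P(e')$ shows that \eqref{J} follows from
\begin{equation}\label{pair}
p+m<\max\{|E|,|E'|\}.
\end{equation}
Note that $m\le2$, and that $m\le1$ if some precolored edge meets $N[v]$.

\begin{Claim}\label{rule}
Every block made by Rule 2 is separated.
\end{Claim}

\begin{proof}
For $e=vu\in B$ let $S=N(u)\setminus\{v\}$, and call the edges from $u$ to $S$ \emph{spokes}. They are uncolored unless $u\in\{b,b'\}$. The \emph{marks} of $e$ are the targets of its partners and the tips in $S$. By (F2), every precolored edge of $P(e)$ other than $c_1b$ and $c_1b'$ has its tip in $S$.

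A later block contains at most one partner of $e$. Indeed, if two of its edges are received in $S$, both have $\delta\ge1$; so they form the whole block, and $e$ sees all of it. Moreover, once two spokes lie in blocks, $s(u)\ge2$, and by (F1) no further partner of $e$ appears. We claim that
\begin{equation}\label{marks}
\text{if $e$ has a partner, then it has at most two marks.}
\end{equation}

Suppose that $v$ is ordinary, so that it becomes strong. By \eqref{paid}, an open spoke then has $\beta$ at least $3$, plus the number of other spokes in blocks, plus its number of paid slots. The spoke to a mark has two paid slots, so it is in a block before the next use of Rule 2. Considering the last partner gives \eqref{marks}.

Otherwise $v=c_j$ in Case 4, with $\{j,k\}=\{2,3\}$. At most one mark lies in $A_k$, since two would put an edge of the block at $c_k$ on a $4$-cycle. Every other mark is a target whose edge comes from a strong vertex. A partner from $c_k$ is the first partner to appear, so it cannot be the last of three marks. Of two earlier marks, one has a spoke with $\beta\ge2+3$, and then the other has a spoke with $\beta\ge2+1+2$. Again \eqref{marks} follows.

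\smallskip
If $B$ is a triple, its three sets $S$ are disjoint, so no edge lies in all three sets $P(e)$. Then \eqref{J} for $J=B$ says $\sum q(e)+\min k_e\le7$. We have $q(e)\le2$ and $\min k_e\le2$. If $\min k_e=2$, some edge of $B$ has a tip as a mark, and so has at most one partner. Thus \eqref{J} holds.

It remains to check \eqref{pair} for $e=vu$ and $e'=vu'$ in $B$. Write $S'=N(u')\setminus\{v\}$.

\smallskip
\noindent\emph{(i) $v$ is not ordinary.} Here $\delta=0$ and $m\le1$. By \eqref{choice}, $\{u,u'\}$ is not bad, so $t=t(u,u')\le4$. The right side of \eqref{pair} is $9-t$, and $p\le4$. If $m=1$, then either some tip is a mark and $p\le3$, or $b$ and $b'$ lie one in $S$ and one in $S'$, and $t\le3$. So \eqref{pair} holds.

\smallskip
\noindent\emph{(ii) $v$ is ordinary and $S\cap S'=\emptyset$.} Put $t=t(u,u')$. Then $t\le6$: in Case 1, a dense vertex in $S\cup S'$ would have made $e$ or $e'$ a single. At most one of $u,u'$ is in $\{b,b'\}$, and if one is, then $m\le1$.

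Let $u\notin\{b,b'\}$. If $t\ge4$, two spokes at $u$ lie on a common $4$-cycle and so have paid slots. Once one spoke is in a block, Rule 1 takes the others. Hence $e$ has at most one partner. If $t\ge5$, there are two such $4$-cycles, so some spoke has two paid slots. Then all three spokes become singles at once, and $e$ has no partner.

The last conclusion also holds if $u=b$ and $t\ge5$. The spokes at $u'$ are singles, so each uncolored spoke $bw$ has a paid slot for every neighbor of $w$ in $S'$. If $c_1$ is on a $4$-cycle, then $\rho(b)\ge4$, and the two uncolored spokes have at least three such slots in total. If not, $c_1$ has at most one neighbor in $S'$, so they have at least four such slots, and each has at least one. Either way Rule 1 takes both spokes.

If $B$ is not a critical pair, the right side of \eqref{pair} is $9-t$. If $B$ is critical, it is $8-t$, and one of $e,e'$ has no partner because of the constraint on the order. We obtain the following upper bounds on $p+m$. For $t\le3$ we use that $m=2$ forces a tip to be a mark.
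\[
\begin{array}{l|ccc}
 & t\le3 & t=4 & t\in\{5,6\}\\ \hline
\text{not critical} & 5 & 4 & m\\
\text{critical} & 4 & 3 & m
\end{array}
\]
This proves \eqref{pair}, unless $B$ is critical, $t=6$ and $m=2$.

In that situation $G$ has no triangles and no twins, and all spokes are uncolored. Let $y$ be the strong neighbor of $v$, and let $vu''$ be the third open edge. Each of $e,e'$ lies on a $4$-cycle through $vy$ or $vu''$. Since $\delta(vu'')\le1$, we may assume that some $w\in S$ is adjacent to $y$. As $t=6$ and there are no twins, $w$ has a neighbor in $S'$ with a second neighbor $\tilde w\in S$. Just before $B$ was formed, $\rho(w)\ge3$, and the edge $wu$ had paid slots at $v$ and at $\tilde w$. So $wu$ was already in a block. But then $(w,wu)$ and $(w,wy)$ were paid for $e$, and Rule 1 applied to $e$, a contradiction.

\smallskip
\noindent\emph{(iii) $v$ is ordinary and $S\cap S'\ne\emptyset$.} Then $B$ is a critical pair and $S\cap S'=\{z\}$. Let $t'\le4$ be the number of edges between $S\setminus\{z\}$ and $S'\setminus\{z\}$. We need $p+m\le5-t'$. Let $u$ be the ordinary vertex that is finished next. Then $S$ contains no target.

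If $u'\in\{b,b'\}$, then $c_1$ is on no $4$-cycle, by (F4). So $z\ne c_1$, $t'\le3$, $p\le1$ and $m\le1$, as required.

Otherwise $u'z$ becomes a single as soon as $u$ is strong, and so $p\le1$. This suffices for $t'\le2$. If $t'\ge3$, the other two spokes at $u'$ have paid slots and become singles too, so $p=0$. Only $t'=4$, $m=2$ remains. Then some tip $w$ lies in the $4$-cycle formed by $(S\cup S')\setminus\{z\}$, say $w\in S$. Before $B$ was formed we had $\rho(w)\ge2$, and each of the two edges from $w$ to $S'$ had three paid slots. So both were in blocks centered at $w$, since tips receive nothing. These gave $e$ two paid slots, a contradiction.
\end{proof}

\begin{Claim}\label{first}
The first blocks are separated.
\end{Claim}

\begin{proof}
In Case 2, the block $\{rc_1,rc_2\}$ has no partners, by the order of the initial steps and (F1). Since $\gamma=4$, both sets $P$ have six edges. They share only edges between the two outer neighbors of $c_1$ and the two outer neighbors of $c_2$, so at most four. Thus \eqref{pair} holds.

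In Cases 3--5 put $P_i=P(e_i)$. Then $|P_i|=9-\gamma_i$, and $P_i$ contains no precolored edge. By (F2), $e_i$ has no partner, except possibly $e_1$ in Case 4. For a set $J$ without partners, \eqref{J} reads
\begin{equation}\label{root}
|J|+\Bigl|\bigcap_{e_i\in J}P_i\Bigr|+\min_{e_i\in J}\gamma_i\le10 .
\end{equation}
The blocks were chosen with least size. So, in a block with more than $h$ edges, fewer than $h$ edges have $\gamma_i+\sigma(e_i)\ge6-h$.

In Case 3 the blocks have at most three edges, all with $\gamma_i\le4$, and a triple has an edge with $\gamma_i=3$. The twin of $r$ lies in every $A_i$ and meets no edge of any $P_i$. Hence two of the sets $P_i$ in a block share at most four edges, and \eqref{root} holds.

In Cases 4 and 5, $n_{ij}\le2$. We have $|P_i\cap P_j|\le6$ if $n_{ij}\le1$, and $|P_i\cap P_j|\le5$ if $n_{ij}=2$. Three sets $P_i,P_j,P_k$ share at most five edges. Otherwise we may assume $n_{ij}=1$, since a shared edge has an end in two of $A_i,A_j,A_k$. The shared edges then include all four edges between $A_i\setminus A_j$ and $A_j\setminus A_i$. So $A_k$ contains one of these two sets, giving $n_{ik}=2$ or $n_{jk}=2$, a contradiction.

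At most one $e_i$ has $\sigma(e_i)=0$. Hence $\min_J\gamma_i\le3,2,1$ for $|J|=2,3,4$ respectively. So \eqref{root} can fail only if $J=\{e_i,e_j\}$, $\gamma_i=\gamma_j=3$ and $P_i=P_j$. Let $c_k,c_l$ be the other two neighbors of $r$.
\begin{itemize}
\item If $n_{ij}=1$, then $A_i\setminus A_j$ is completely joined to $A_j\setminus A_i$, and each of these four vertices is adjacent to $c_k$ or $c_l$. As there are no triangles, the two vertices of $A_i\setminus A_j$ are twins.
\item If $n_{ij}=0$, there are six edges between $A_i$ and $A_j$, and $A_k\cup A_l\subseteq A_i\cup A_j$. If the six edges form a $6$-cycle, the independent set $A_k$ equals $A_i$ or $A_j$, giving twins. Otherwise some vertex meets only one of the six edges, and so lies in $A_k\cap A_l$. Its neighbor on the other side lies in neither $A_k$ nor $A_l$, so meets three of the edges. That side therefore also has a vertex of $A_k\cap A_l$. Hence $\gamma_k,\gamma_l\ge5$, and $r$ is dense.
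\end{itemize}
Both outcomes are excluded.

Finally, let $e_1\in J$ in Case 4. It suffices to show that at least $|J|-1$ edges of $Z_{e_1}$ lie outside $\bigcap_J P_i$. The $\gamma_1$ vertices of $A_1\cap A_4$ are not targets, so $|Z_{e_1}|\ge(9-\gamma_1)-(3-\gamma_1)=6$.

Since all $\sigma(e_i)=2$, the sum of the $\gamma_i$ over a block is at most $4$ for a triple, and at most $3$ for a block of four. So at most two vertices, respectively one vertex, lie in two of the corresponding sets $A_i$. For $|J|\ge3$ this gives $|\bigcap_JP_i|\le4$, respectively $|\bigcap_JP_i|\le2$, which is enough.

Let $J=\{e_1,e_j\}$. If $c_1$ is on no $4$-cycle, then $|P_1\cap P_j|\le3$ and we are done. So assume that $c_1a$ is a single, by (F4). Since $\gamma_1\le2$, the set $P_1\setminus P_j$ is non-empty, and we may assume that it contains a partner $f$, with target $w$. If $w$ had two neighbors in $A_j$, their edges to $c_j$ would be on a $4$-cycle, and an uncolored one would be a single before any use of Rule 2. Together with $c_1a$, it would give $f$ two paid slots, which is impossible. So $w$ has at most one neighbor in $A_j$. As $w\notin A_4$, it meets a second edge of $P_1\setminus P_j$, and this edge lies in $Z_{e_1}$.
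\end{proof}

By Claim~\ref{all}, the blocks partition the uncolored edges, and they satisfy the degree condition by construction. By Claims~\ref{rule} and~\ref{first}, they are separated. Each uncolored edge $e$ still has at least $20-\kappa(e)$ available colors. Lemma~\ref{key} therefore extends the precoloring to a strong edge coloring of $G$ from the lists. This proves Theorem~\ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, Combinatorial Nullstellensatz, \emph{Combin. Probab. Comput.} 8 (1999), 7--29.
\bibitem{Andersen} L. D. Andersen, The strong chromatic index of a cubic graph is at most 10, \emph{Discrete Math.} 108 (1992), 231--252.
\bibitem{Cranston} D. W. Cranston, Strong edge-coloring of graphs with maximum degree 4 using 22 colors, \emph{Discrete Math.} 306 (2006), 2772--2778.
\bibitem{Dai} T. Dai, G. Wang, D. Yang and G. Yu, Strong list-chromatic index of subcubic graphs, arXiv:1809.01805.
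\bibitem{Erdos} P. Erd\H{o}s, Problems and results in combinatorial analysis and graph theory, \emph{Discrete Math.} 72 (1988), 81--92.
\bibitem{HJ} R. H\"aggkvist and J. Janssen, New bounds on the list-chromatic index of the complete graph and other simple graphs, \emph{Combin. Probab. Comput.} 6 (1997), 295--313.
\bibitem{HHT} P. Hor\'ak, Q. He and W. T. Trotter, Induced matchings in cubic graphs, \emph{J. Graph Theory} 17 (1993), 151--160.
\bibitem{HSY} M. Huang, M. Santana and G. Yu, Strong chromatic index of graphs with maximum degree four, \emph{Electron. J. Combin.} 25(3) (2018), P3.31.
\bibitem{Lovasz} L. Lov\'asz, Three short proofs in graph theory, \emph{J. Combin. Theory Ser. B} 19 (1975), 269--271.
\bibitem{Lovett} S. Lovett, MDS matrices over small fields: a proof of the GM-MDS conjecture, FOCS 2018; arXiv:1803.02523.
\bibitem{LMSS} B. Lu\v{z}ar, E. M\'a\v{c}ajov\'a, R. Sot\'ak and D. \v{S}vecov\'a, List strong and list normal edge-coloring of (sub)cubic graphs, arXiv:2410.01049.
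\bibitem{TB} Y. Tang and Z. Bi, Strong list-chromatic index of subcubic graphs is at most 10, arXiv:2507.11927.
\bibitem{Wang} R. Wang, Strong edge coloring of graphs with maximum degree 6, arXiv:2609.33945.
\bibitem{YH} H. Yildiz and B. Hassibi, Optimum linear codes with support-constrained generator matrices over small fields, \emph{IEEE Trans. Inform. Theory} 65 (2019), 7868--7875.
\bibitem{Zhang} B. Zhang, Y. Chang, J. Hu, M. Ma and D. Yang, List strong edge-coloring of graphs with maximum degree 4, arXiv:1801.06758.
\end{thebibliography}

\end{document}
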